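\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dV}{\widetilde{V}}
\newcommand{\dD}{\widetilde{\Delta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Dual volume deviations and polyhedral approximation\\ of indefinite quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive constant in the exponent, how many vertices a polyhedron needs in order to approximate an indefinite quadric. Consider the unit ball $\{|Q|\leq 1\}$ of a quadratic form on $\R^n$ with $p$ positive and $q$ negative squares, $2\leq q\leq p$. Star-shaped polytopes approximate its gauge function in $L^1$ within $\eps$ using $\eps^{-p/(2q)+O(1)}$ vertices, and this is optimal. For the radial function the exponent is $p/q+O(1)$. If $p/q$ is bounded, then the number of vertices is polynomial in both $n$ and $1/\eps$, whereas the Euclidean ball has the exponent $(n-1)/2$.

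We prove corresponding laws for the uniform approximation of saddle paraboloids by inscribed polyhedra and, outside a set of small measure, for smooth saddle hypersurfaces.
\end{abstract}

\section{Introduction}

The number of vertices that a convex polytope needs in order to approximate the Euclidean unit ball $D_n\subset\R^n$ within $\eps$ is of the order
\begin{equation}\label{eq:classical}
	\eps^{-\frac{n-1}{2}}.
\end{equation}
This law goes back to Fejes T\'oth \cite{FT}. For the volume difference it was made precise by Gruber \cite{Gruber} and Ludwig \cite{Ludwig}. Besau, Hoehner and Kur \cite{BHK} studied the deviations induced by the intrinsic volumes and by the dual volumes, and found the same exponent.

The dual volumes of Lutwak \cite{Lutwak} do not require convexity. For sets $K,L$ that are star-shaped about the origin, with radial functions $\rho_K,\rho_L$, and for $0<|j|\leq n$, the dual volume and the dual volume deviation are, in the normalization of \cite{BHK},
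\begin{equation*}
	\dV_j(K)=V_{|j|}(D_n)\int_{\Sp}\rho_K^j\,d\sigma,\qquad
	\dD_j(K,L)=V_{|j|}(D_n)\int_{\Sp}\big|\rho_K^j-\rho_L^j\big|\,d\sigma .
\end{equation*}
Here $\sigma$ is the uniform probability measure on the sphere. It is natural to ask whether \eqref{eq:classical} is caused by curvature alone, or by convexity.

Fejes T\'oth \cite[Ch.\ V.12]{FT} asserted that the rulings of a one-sheeted hyperboloid in $\R^3$ allow a faster rate. This was refuted by Vegter and Wintraecken \cite{VW}. In higher dimensions, too, saddle-shaped hypersurfaces require as many \emph{simplices} as convex ones \cite{Clarkson,Mirebeau}. In those dimensions, however, a triangulation can have far fewer vertices than simplices.

\medskip
In this paper we show that, when vertices are counted, the exponent in \eqref{eq:classical} gets \emph{divided} by the number of negative squares of the quadric, up to an additive constant. In particular, it stays bounded as $n\to\infty$ when the signature is balanced.

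The reason is that such a quadric is swept out by flats spanned by $q$ points. We use simplices that are stretched along these flats, and arrange that each of their $q$ corners records only about $n/q$ coordinates of the position. The main work is to make these simplices fit together without overlaps.

\subsection*{Organization of the paper}
Section \ref{sec:results} contains the statements, and Section \ref{sec:prelim} the classical tools that we use. The three theorems are proved in Sections \ref{sec:dual}--\ref{sec:smooth}. Some elementary integrals over the sphere are estimated in Appendix \ref{sec:app}.

\section{Statement of principal results}\label{sec:results}

A \emph{star polytope} is a set $P=\{g_P\leq1\}\subset\R^n$, where $g_P$ is positive away from the origin and linear on every cone of a complete simplicial fan. Its boundary is an embedded simplicial sphere, and $f_k(P)$ is the number of its $k$-simplices. A convex polytope with the origin in its interior is a star polytope with the same vertices.

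\subsection{Dual volume approximation of pseudo-Euclidean balls}

For $n=p+q$ set
\begin{equation*}
	Q(X):=X_1^2+\dots+X_p^2-X_{p+1}^2-\dots-X_n^2,\qquad B_{p,q}:=\{X\in\R^n:|Q(X)|\leq1\}.
\end{equation*}
Thus $B_{n,0}=D_n$. For $p,q\geq1$, the only finite one among $\dV_1(B_{p,q}),\dots,\dV_n(B_{p,q})$ is the first. We consider $\dD_1$ and $\dD_{-1}$, which are the $L^1$ distances of the radial functions and of the gauge functions.

\begin{theorem}\label{thm:dual}
Let $p\geq q\geq2$ and $0<\eps\leq\frac12$. Let $(j,\alpha)$ be either $(1,1)$ or $(-1,\frac12)$.
\begin{enumerate}
\item[i)] There is a star polytope $P$ with $\dD_j(B_{p,q},P)\leq\eps\,\dV_j(B_{p,q})$ and
\begin{equation*}
	f_0(P)\leq\Big(Cn^4\,\eps^{-\alpha}\ln^2\frac1\eps\Big)^{\frac pq+4},
\end{equation*}
where $C$ is an absolute constant.
\item[ii)] Every star polytope $P$ with $\dD_j(B_{p,q},P)\leq\eps\,\dV_j(B_{p,q})$ satisfies
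\begin{equation*}
	f_k(P)\geq c(n)\,\eps^{-\alpha(k+1)\frac{p-2}{q}}\qquad\text{for all }k\in\{0,\dots,q-1\}.
\end{equation*}
\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:dual} in Section \ref{sec:dual}. It places the optimal exponent for the number of vertices between $\alpha(\frac pq-1)$ and $\alpha(\frac pq+4)$. Part i) has the following immediate consequence.

\begin{corollary}
If $2\leq q\leq p\leq Aq$, then $B_{p,q}$ can be approximated with relative error $\eps\leq\frac12$, in either of the deviations $\dD_1$ and $\dD_{-1}$, by a star polytope with at most $(n/\eps)^{CA}$ vertices.
\end{corollary}

\subsection{Uniform approximation by inscribed polyhedra}

Locally, every nondegenerate quadric is projectively equivalent to the graph of a quadratic form. In this setting we can control the error uniformly and keep all vertices on the quadric.

A \emph{mesh} $\cT$ is a finite geometric simplicial complex in $\R^d$. We write $I_\cT f$ for the piecewise linear interpolant of $f$ at its vertices. The \emph{error} of $\cT$ for $f$ is the maximum of $|f-I_\cT f|$ over the union of all its simplices.

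\begin{theorem}\label{thm:graph}
Let $Q$ be the form on $\R^d$ with $d-\kappa$ positive and $\kappa$ negative squares, where $1\leq\kappa\leq d/2$, and let $0<\eps\leq1$. Set
\begin{equation}\label{eq:exponents}
	r:=\Big\lceil\frac{d-2\kappa}{\kappa+1}\Big\rceil,\qquad
	a^+:=\frac r2+\min\{\kappa,2\},\qquad a^-:=\frac{d}{2(\kappa+1)} .
\end{equation}
\begin{enumerate}
\item[i)] There is a mesh that covers $D_d$, has error at most $\eps$ for $Q$, and has at most $(Cd)^{r+7}\eps^{-a^+}$ vertices. Here $C$ is an absolute constant.
\item[ii)] Every mesh that covers $D_d$ and has error at most $\eps$ for $Q$ has at least $c(d)\,\eps^{-(k+1)a^-}$ faces of dimension $k$, for all $k\in\{0,\dots,\kappa\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We always have $a^+<a^-+2$. For $d=2\kappa$, part i) says that the inner product of two vectors in $\R^\kappa$ can be interpolated within $\eps$ on a mesh with $O(d^7\eps^{-2})$ vertices. By ii), such a mesh has at least $c(d)\eps^{-d/2}$ faces of dimension $\kappa$.
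\end{remark}

\begin{remark}
Since $f_k\leq f_0^{k+1}$, the exponents for $k$-faces in Theorems \ref{thm:dual} and \ref{thm:graph} are sharp up to $O(k+1)$.
\end{remark}

\subsection{Smooth saddle hypersurfaces}

For $2<s\leq3$, let $C^s$ denote the functions whose second derivatives are H\"older continuous of order $s-2$.

\begin{theorem}\label{thm:smooth}
Let $d,\kappa,Q,a^\pm$ be as in Theorem \ref{thm:graph}, and let $2<s\leq3$.
\begin{enumerate}
\item[i)] Suppose that the Hessian of $f\in C^s([0,1]^d)$ is everywhere nondegenerate with the signature of $Q$, and let $\eta>0$. For all small $\eps$ there is a mesh in $[0,1]^d$ that covers volume at least $1-\eta$, has error at most $\eps$ for $f$, and has at most
\begin{equation*}
	C(f,s,\eta)\,\eps^{-\frac{d+(s-2)a^+}{s}}
\end{equation*}
vertices.
\item[ii)] There are functions $f_\eps$, bounded in $C^s([0,1]^d)$ and converging to $Q$ in $C^2$ as $\eps\to0$, with the following property for all small $\eps$. Every mesh in $[0,1]^d$ that covers volume at least $\frac12$ and has error at most $\eps$ for $f_\eps$ has at least $c(d,s)\,\eps^{-(d+(s-2)a^-)/s}$ vertices.
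\end{enumerate}
\end{theorem}

For $s=3$ and $d=2\kappa$ the exponent in i) is at most $(d+2)/3$. In high dimensions this is close to the exponent $d/3$ of piecewise \emph{quadratic} interpolation.

\subsection{Comparison with known results}

To our knowledge, the dependence of the vertex exponent on the signature has not been determined before. The closest earlier results are the following.

\begin{enumerate}
\item For convex polytopes and $C^2$ convex bodies, \cite{BHK} gives the exact asymptotics of all dual volume deviations, with the exponent \eqref{eq:classical}. Polytopes with a fixed number of $k$-faces are treated in \cite{HSW}.
\item Gorodzha, Hoehner and Kur \cite{GHK} showed that, in high dimensions, a convex polytope approximating $D_n$ with small relative volume error $\eps$ needs $\exp(\Theta(n\ln(1+1/(\eps\sqrt n))))$ vertices. This is superpolynomial in $n$ even for fixed $\eps$.
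\item For $d=2$, optimal triangulations of saddles are studied in \cite{PKHJS,ARW,BHH}. There the number of vertices is of order $1/\eps$. This agrees with Theorem \ref{thm:graph} ii) for $k=1$ and Euler's formula.
\item In general dimension, Clarkson \cite{Clarkson} and Mirebeau \cite{Mirebeau} count simplices. Under suitable assumptions they obtain the order $\eps^{-d/2}$, whatever the signature.
\end{enumerate}

Our constructions use three familiar ideas. Joins have many faces but few vertices. A quadratic expression can be evaluated through a network of low-dimensional pieces, as in the lifted approximation of the ball by Ben-Tal and Nemirovski \cite{BN}. Finally, the sign argument for injectivity in Section \ref{sec:graph} is of the kind used for partitions of space into complementary cones \cite{STW}.

Several questions remain open. We do not find the exact exponents. For the trivariate saddles asked about in \cite{ARW}, Theorem \ref{thm:graph} i) gives only the classical exponent $3/2$. We also do not know whether Theorem \ref{thm:smooth} i) holds with $\eta=0$. Our polyhedra are not convex, so the results do not improve any bound for convex polytopes.

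\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and definitions.} We write $\|\cdot\|$ for the Euclidean norm and $|A|$ for the volume of a set $A$. The letters $C,c$ denote positive constants that may change from line to line. In Sections \ref{sec:fan}, \ref{sec:dualupper}, \ref{sec:graphupper} and Appendix \ref{sec:app} they are absolute. Elsewhere they may depend on the dimension and on other fixed data, but never on $\eps$.

If $z=\sum\lambda_ip_i$ is a point of a simplex of $\cT$ with vertices $p_i$, then
\begin{equation}\label{eq:interp}
	I_\cT Q(z)-Q(z)=\frac12\sum_{i,l}\lambda_i\lambda_l\,Q(p_i-p_l).
\end{equation}
So the error for $Q$ lies between $\frac14$ and $\frac12$ of the maximum of $|Q(p_i-p_l)|$ over all edges.

\paragraph{Classical tools.} We use the following three facts.
\begin{enumerate}
\item[(T)] A polytopal complex can be triangulated without new vertices, and a fan of pointed cones without new rays (pulling triangulations, see \cite{DRS}).
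\item[(R)] If $K\subset\R^n$ is a convex body, $A\subset K$ has positive volume and $F$ is a polynomial of degree at most two, then $\sup_K|F|\leq(4n|K|/|A|)^2\sup_A|F|$ (Brudnyi and Ganzburg \cite{BG}).
\item[(K)] Every finite simplicial complex satisfies $f_k\geq c(l)\,f_l^{(k+1)/(l+1)}$ for $k\leq l$. This follows from the Kruskal--Katona theorem, see \cite[Probl.\ 13.31]{Lovasz}.
\end{enumerate}

\section{Dual volume approximation of pseudo-Euclidean balls}\label{sec:dual}

Let $g:=|Q|^{1/2}$ be the gauge function of $B_{p,q}$. For $1\leq i\leq q$ put
\begin{equation*}
	\theta_i:=\frac{X_{p+i}+X_i}{\sqrt2},\qquad w_i:=\frac{X_{p+i}-X_i}{\sqrt2}.
\end{equation*}
Split the remaining $p-q$ coordinates into $q$ blocks $x_1,\dots,x_q$, possibly empty, each of size at most $p/q$. In these orthonormal coordinates,
\begin{equation*}
	Q=S_q,\qquad\text{where}\quad S_i:=\sum_{l\leq i}\big(\|x_l\|^2-2\theta_lw_l\big).
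\end{equation*}

\subsection{A fan with few rays}\label{sec:fan}

\begin{proposition}\label{prop:fan}
Let $0<t\leq\frac14$ and $E:=\{X\in\Sp:\min_i|\theta_i|<t^6\text{ or }|\theta_q|<t^3\}$. There are a complete simplicial fan $\cF$ in $\R^n$ with at most $(Cn\,t^{-1/2}\ln(1/t))^{p/q+4}$ rays and a function $G$ such that $G,|\theta_1|,\dots,|\theta_q|$ are linear on the cones of $\cF$, and
\begin{equation*}
	0\leq G\leq2t^{-3}|\theta_q|\quad\text{on }\R^n,\qquad\big|G^2-|Q|\big|\leq t\quad\text{on }\Sp\setminus E.
\end{equation*}
\end{proposition}

We build one low-dimensional fan for each block. The $i$th fan passes the partial sum $S_i$ to the next one through a staircase, so that the last fan sees the value of $Q$.

\begin{proof}
\emph{Step 1: Grids.} Set $\delta:=t/(50n)$, and for $l\in\mathbb Z$ set $y_l:=\sinh(l\delta)$ and $z_l:=\sinh(l\sqrt\delta)$. Then
\begin{equation}\label{eq:steps}
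\begin{aligned}
	y_{l+1}-y_l&\leq3\delta\sqrt{1+v^2}&&\text{for }v\in[y_l,y_{l+1}],\\
	z_{l+1}-z_l&\leq3\sqrt\delta\sqrt{1+\xi^2}&&\text{for }\xi\in[z_l,z_{l+1}].
\end{aligned}
\end{equation}
Let $M,M',M''$ be the least integers with $y_M>2t^{-12}$, $y_{M'}\geq t^{-6}$ and $z_{M''}\geq t^{-6}$. We need three piecewise linear functions:
\begin{itemize}
\item $\chi$ interpolates $\xi^2$ at the nodes $z_l$, $|l|\leq M''$, and is constant beyond the extreme nodes;
\item $\gamma$ interpolates $\sqrt{2|v|}$ at the nodes $y_l$, $|l|\leq M'$, and is constant beyond the extreme nodes;
\item $u$ interpolates the values $u(\tau)=y_{M-|\tau|}$ at the integers $\tau\in[-2M,2M]$.
\end{itemize}
Note that $0\leq\gamma\leq2t^{-3}$. For a vector $\xi$, let $\chi(\xi)$ be the sum of $\chi$ over its coordinates.

For $e=\pm1$ define a staircase $\Gamma^e$ in the $(\tau,v)$-plane. It passes through the points $(\tau,y_{\tau+eM})$ for the integers $\tau\in[-2M,2M]$. Between consecutive points it first increases $\tau$ and then $v$. At both ends it is continued by half-lines on which $v\to\pm\infty$. If $(\tau,v)\in\Gamma^e$ and $|v|<y_M$, then $v$ and $e\,u(\tau)$ lie in a common interval $[y_l,y_{l+1}]$. Hence
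\begin{equation}\label{eq:copy}
	|u(\tau)-ev|\leq3\delta(1+|v|).
\end{equation}

\emph{Step 2: The small fans.} Introduce variables $a_1,\dots,a_{q-1}$ and $b_1,\dots,b_q$. Let $W_i$ be the space with the following coordinates: $\theta_i$ and $x_i$; $b_{i-1}$ if $i>1$; $a_i$ if $i<q$; and $b_q$ if $i=q$.

In each of the hyperplanes $\theta_i=\pm1$ take the following product grid. Each coordinate of $x_i$ ranges over $\R$ and is cut at the $z_l$, $|l|\leq M''$. Each $b$-coordinate ranges over $\R$ and is cut at the $y_l$, $|l|\leq3M$. The coordinate $a_i$ ranges over $[-2M,2M]$ and is cut at the integers.

The closed cones over the cells, bounded or not, form a fan together with their faces. Its support is $\{|a_i|\leq2M|\theta_i|\}$ for $i<q$, and $W_q$ for $i=q$. In $\theta_i=0$ its cones are the coordinate orthants in the $x$- and $b$-variables. By (T), it has a simplicial refinement $\cF_i$ with the same rays. The functions $|\theta_i|$ and
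\begin{equation*}
	c_i:=\frac{\theta_i}2\,\chi\Big(\frac{x_i}{|\theta_i|}\Big),\qquad
	\hat u_i:=|\theta_i|\,u\Big(\frac{a_i}{|\theta_i|}\Big)\ \ (i<q),\qquad
	G:=|\theta_q|\,\gamma\Big(\frac{b_q}{|\theta_q|}\Big)
\end{equation*}
are linear on the cones of the corresponding fan. They are understood to vanish where the relevant $\theta_i$ does; this is consistent because $\chi,u,\gamma$ are bounded.

The product $\cF_1\times\dots\times\cF_q$ is a simplicial fan, and its rays are those of its factors. We have $M\leq C\delta^{-1}\ln(1/t)$ and $M''\leq C\delta^{-1/2}\ln(1/t)$. So the number of rays is at most
\begin{equation*}
	q\big(2(2M''+1)^{p/q}(6M+1)^2+2(p/q+2)\big)\leq\big(Cn\,t^{-1/2}\ln(1/t)\big)^{p/q+4}.
\end{equation*}

\emph{Step 3: Coupling.} For $i<q$, let $Z_i$ be the set of points in the support of the product fan with the following property. For some signs $e,e'$ and some edge $I\times J$ of $\Gamma^{ee'}$, the pair $(\theta_i,a_i)$ lies in the closed cone over $\{e\}\times I$, and $(\theta_{i+1},b_i)$ lies in the closed cone over $\{e'\}\times J$.

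Each of these two conditions defines a subfan of $\cF_i$ or of $\cF_{i+1}$. Hence $Z:=\bigcap_{i<q}Z_i$ is the support of a subfan of the product.

For fixed $(\theta_i,\theta_{i+1})$, the admissible pairs $(a_i,b_i)$ form the following curve.
\begin{itemize}
\item If $\theta_i\theta_{i+1}\neq0$, it is $\{(|\theta_i|\tau,|\theta_{i+1}|v):(\tau,v)\in\Gamma^{\operatorname{sgn}(\theta_i\theta_{i+1})}\}$.
\item If $\theta_i=0$, it is $\{0\}\times\R$.
\item If $\theta_i\neq0=\theta_{i+1}$, it is the segment $|a_i|\leq2M|\theta_i|$, $b_i=0$, continued downwards at its left end and upwards at its right end.
\end{itemize}
In each case both coordinates are nondecreasing along the curve, and $b_i$ runs through all of $\R$. Therefore, with $\mu:=\delta/(2M)$, the function $b_i+\mu a_i$ maps the curve bijectively onto $\R$.

\emph{Step 4: The fan $\cF$.} Define $\Psi:Z\to\R^n$ by keeping the coordinates $x$ and $\theta$ and setting
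\begin{equation}\label{eq:Psi}
	w_i:=c_i+\hat u_{i-1}-b_i-\mu a_i\qquad(1\leq i\leq q),
\end{equation}
where $\hat u_0:=0$ and $a_q:=0$. This map is linear on every cone.

Given $(x,\theta,w)$, Step 3 shows that the equations \eqref{eq:Psi} determine $(a_1,b_1),\dots,(a_{q-1},b_{q-1})$ and finally $b_q$, one after another and uniquely. So $\Psi$ is a bijection. The images of the cones of $Z$ therefore form a complete simplicial fan $\cF$. We transfer $G$ to $\R^n$ by $\Psi$.

\emph{Step 5: The error.} Let $X\in\Sp\setminus E$, and put $T_i:=2\theta_i(b_i+\mu a_i)$ and $T_0=S_0:=0$. By \eqref{eq:Psi},
\begin{equation}\label{eq:carry}
	T_i-S_i=(T_{i-1}-S_{i-1})+\Big[\theta_i^2\,\chi\Big(\frac{x_i}{|\theta_i|}\Big)-\|x_i\|^2\Big]+\big[2\theta_i\hat u_{i-1}-T_{i-1}\big].
\end{equation}
The coordinates of $x_i/|\theta_i|$ are at most $t^{-6}$ in absolute value. By \eqref{eq:steps}, each coordinate of $x_i$ contributes at most $3\delta$ to the first bracket. So these brackets total at most $3n\delta$.

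Now suppose that $i<q$ and $|T_i|\leq2$. Since $|\mu a_i|\leq\delta$, we have $|\theta_ib_i|\leq2$. Thus $v:=b_i/|\theta_{i+1}|$ satisfies $|v|\leq2t^{-12}<y_M$, and \eqref{eq:copy} gives
\begin{equation*}
	|\theta_{i+1}\hat u_i-\theta_ib_i|\leq3\delta\,|\theta_i\theta_{i+1}|(1+|v|)\leq9\delta .
\end{equation*}
So the second bracket in \eqref{eq:carry}, for the index $i+1$, is at most $20\delta$ in absolute value. As $|S_i|\leq1$, induction on $i$ yields $|T_i-S_i|\leq23n\delta\leq t/2$ and $|T_i|\leq2$ for all $i$.

Finally, $v:=b_q/|\theta_q|$ satisfies $2\theta_q^2|v|=|T_q|\leq2$, so $|v|\leq t^{-6}$. On a grid interval, $\gamma^2$ lies between the values of $2|v|$ at the endpoints. By \eqref{eq:steps},
\begin{equation*}
	\big|G^2-|T_q|\big|\leq6\delta\,\theta_q^2(1+|v|)\leq12\delta .
\end{equation*}
Together with $|T_q-Q|\leq t/2$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dual} i): The upper bound}\label{sec:dualupper}

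All integrals in this subsection are taken with respect to $\sigma$, and we use Lemma \ref{lem:sphere}. Below we choose a function $g_1\geq0$ that is linear on the cones of $\cF$. Let $G_0$ be linear on these cones and positive away from the origin. Then $g_1+\omega G_0$ defines a star polytope for every $\omega>0$. By dominated convergence as $\omega\to0$, it suffices to bound $\int|g^{-j}-g_1^{-j}|$ by $\frac\eps2\int g^{-j}$.

\paragraph{The case $j=-1$.} Take $g_1:=G$. Outside $E$ we have $|G-g|\leq t/g$. On $\{|\theta_q|<t^3\}$, which has measure at most $\sqrt n\,t^3$, we have $G\leq2$. On the rest of $E$, which has measure at most $n^{3/2}t^6$, we have $G\leq2t^{-3}$. Hence
\begin{equation*}
	\int|G-g|\leq Cn^{3/2}t,\qquad\text{while}\qquad\int g\geq c\,n^{-1/2}.
\end{equation*}
So we may take $t=c\,\eps/n^2$.

\paragraph{The case $j=1$.} Take $g_1:=G+\sqrt t\sum_i|\theta_i|$, so that $g_1\geq\sqrt t\,\|\theta\|$. We split the sphere into three parts.

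First, $\sigma(E)\leq2n^{3/2}t^3$. H\"older's inequality gives
\begin{equation*}
	\int_E\Big(\frac1g+\frac1{g_1}\Big)\leq\sigma(E)^{1/3}\cdot C\sqrt n\,t^{-1/2}\leq Cn\sqrt t .
\end{equation*}
Second, on $\{|Q|\leq2t\}\setminus E$ the integral of $1/g+1/g_1$ is at most $Cn\sqrt t\ln(1/t)$, by Lemma \ref{lem:sphere} i) and iii).

Third, on the remaining set we have $g_1\geq G\geq g/\sqrt2$ and $|g_1-g|\leq t/g+\sqrt{nt}\leq2\sqrt{nt}$. There $|1/g-1/g_1|\leq3\sqrt{nt}/|Q|$, and the integral of this is at most $Cn^{3/2}\sqrt t\ln(1/t)$.

Since $\int1/g\geq1$, we may take $\sqrt t=c\,\eps/(n^{3/2}\ln(n/\eps))$.

\medskip
In both cases $n\,t^{-1/2}\ln(1/t)\leq Cn^4\eps^{-\alpha}\ln^2(1/\eps)$. Proposition \ref{prop:fan} now gives the asserted number of vertices. \qed

\subsection{Proof of Theorem \ref{thm:dual} ii): The lower bound}

We first show that $q$ vertices almost determine a simplex on which $Q$ is nearly zero.

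\begin{lemma}\label{lem:span}
Let $v_1,\dots,v_n$ be linearly independent, and let $K:=\conv\{0,v_1,\dots,v_n\}\cap D_n$. Suppose that a quadratic form $F\geq Q$ satisfies $|F|\leq t<\frac18$ on $K$. Then $K$ lies within distance $3n^2\sqrt t$ of the linear span of $q$ of the $v_i$.
\end{lemma}

\begin{proof}
Write the points of $K$ as $\sum\lambda_iv_i$. Let $m_i\in(0,1]$ be the maximum of $\lambda_i$ on $K$, attained at $z^{(i)}$. Put $v_i':=m_iv_i$ and $z:=\frac1{2n}\sum z^{(i)}$. If $y=\sum\mu_iv_i'$ with $|\mu_i|\leq\frac1{2n}$ and $\|y\|\leq\frac12$, then $z\pm y\in K$. For such $y$,
\begin{equation}\label{eq:par}
	Q(y)\leq F(y)=\tfrac12\big(F(z+y)+F(z-y)\big)-F(z)\leq2t .
\end{equation}

Choose a set $I$ of $q$ indices such that the projections of the $v_i'$, $i\in I$, to the last $q$ coordinates have maximal absolute determinant. By Cramer's rule, for each $l\notin I$ there are $|a_{li}|\leq1$ such that
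\begin{equation*}
	y_l:=v_l'-\sum_{i\in I}a_{li}v_i'\in\R^p\times\{0\}.
\end{equation*}
On this subspace $Q=\|\cdot\|^2$. Apply \eqref{eq:par} to $y=\min\{\frac1{2n},\frac1{2\|y_l\|}\}\,y_l$. Since $2t<\frac14$, we obtain $\|y_l\|\leq2n\sqrt{2t}$. Every point of $K$ is a combination of the $v_l'$ with coefficients in $[0,1]$, and the claim follows.
\end{proof}

The points of $D_n$ within distance $3n^2\sqrt t$ of a $q$-dimensional subspace have volume at most $Ct^{p/2}$. Consider a family of sets $K$ as in the lemma, with disjoint interiors, in which the $v_i$ point along the rays of cones of the fan of $P$. If their total volume is $V$, then
\begin{equation}\label{eq:count}
	f_{q-1}(P)\geq c\,V\,t^{-p/2}.
\end{equation}
By (K) it suffices to prove $f_{q-1}(P)\geq c\,\eps^{-\alpha(p-2)}$. We may assume that $\eps$ is small.

\paragraph{The case $j=-1$.} Intersect the $n$-dimensional cones of the fan with $D_n$. The resulting sets $K$ have the form required in the lemma. By homogeneity, $\int_{D_n}|g_P-g|\,dX\leq C\eps$.

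The sets $K$ that contain a unit vector $X_K$ with $Q(X_K)\leq-\frac12$ have total volume at least $c$. By Markov's inequality, those among them with $\int_K|g_P-g|\,dX\leq C\eps|K|$ still have total volume at least $c/2$, if $C$ is large.

For such a set, $Q<0$ on $K':=X_K+\frac1{10}(K-X_K)\subset K$. On at least half of $K'$ we have $|g_P-g|\leq C\eps$. Let $\ell$ be the linear function that agrees with $g_P$ on $K$, and put $F:=Q+\ell^2$. On $K'$ we have $F=g_P^2-g^2$, so $|F|\leq C\eps$ on half of $K'$. By (R), $|F|\leq C\eps$ on all of $K$. Now \eqref{eq:count} gives $f_{q-1}(P)\geq c\,\eps^{-p/2}$.

\paragraph{The case $j=1$.} Write $B:=B_{p,q}$. For $L\geq1$, polar coordinates and Lemma \ref{lem:sphere} i) give
\begin{equation*}
	|(B\triangle P)\cap LD_n|\leq CL^{n-1}\eps,\qquad
	|B\cap LD_n|\geq|LD_n|\,\sigma\{|Q|\leq L^{-2}\}\geq cL^{n-2}.
\end{equation*}
Choose $L=c'/\eps$, with $c'$ so small that the first volume is at most a quarter of the second.

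The fan cuts $P\cap LD_n$ into convex pieces. The pieces with more than half of their volume outside $B$ have total volume at most $2|(P\setminus B)\cap LD_n|$. So the other pieces have total volume at least $\frac12|B\cap LD_n|$. On each of them $|Q|\leq C$, by (R).

After scaling by $1/L$, we can apply \eqref{eq:count} with $F=Q$, $t=CL^{-2}$ and $V\geq cL^{-2}$. This gives $f_{q-1}(P)\geq cL^{p-2}$. \qed

\section{Uniform approximation by inscribed polyhedra}\label{sec:graph}

\subsection{Proof of Theorem \ref{thm:graph} i): The upper bound}\label{sec:graphupper}

Put $m:=\kappa+1$. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, and let $\pi$ be the orthogonal projection onto $H:=(1,\dots,1)^\perp$. Identify $\R^d$ isometrically with $\R^{d-2\kappa}\times H\times H$ so that
\begin{equation*}
	Q(x,y,w)=\|x\|^2-2\,y\cdot w .
\end{equation*}
Split $x$ into $m$ blocks $x_1,\dots,x_m$ of size at most $r$. Set
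\begin{equation*}
	h:=\big\lceil\sqrt{(r+3)/\eps}\,\big\rceil^{-1},\qquad U:=100m^3,\qquad\mu:=h^2/(8U).
\end{equation*}

\paragraph{The complex.} Let $Y_i$ be the box with coordinates $(\xi_i,v_{i-1},u_i)$. Here $\xi_i$ has the size of $x_i$ and entries in $[-2m,2m]$, and $v_{i-1},u_i\in[-U,U]$. The coordinates $v_0$ and $u_m$ are omitted.

Subdivide $Y_i$ with step $h$ in $\xi_i$ and step $h^2$ in the other coordinates, and triangulate it by (T). Since $m(r+3)\leq4d$, all the boxes together have at most $(Cd)^{r+7}\eps^{-a^+}$ vertices.

Let $\chi(\xi)$ be the function that is affine on the grid cubes and equals $\|\xi\|^2$ at the grid points. Define $\Phi_i:Y_i\to\R^d$ by
\begin{equation*}
	\Phi_i:=\Big(\xi_i\text{ in block }i,\ \ 2m\,\pi e_i,\ \ \frac1{2m}\,\pi\omega^{(i)}\Big),
\end{equation*}
where
\begin{equation*}
	\omega^{(i)}:=\tfrac12\chi(\xi_i)\,e_i+u_i(e_{i+1}-\mu e_i)+v_{i-1}(\mu e_i-e_{i-1}).
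\end{equation*}

Fix a two-sided infinite monotone staircase $\Gamma$ along the edges of the grid $h^2\mathbb Z^2$, contained in $\{|u-v|\leq h^2\}$. A point of the abstract join $Y_1*\dots*Y_m$ consists of a probability vector $\theta$ and a point of $Y_i$ for each $i$ with $\theta_i>0$. Let $Z$ be the set of those points for which
\begin{equation*}
	(u_i,v_i)\in\Gamma\quad\text{whenever }\theta_i\theta_{i+1}>0 .
\end{equation*}
Since $\Gamma$ is a subcomplex of the planar grid, $Z$ is a subcomplex of the join. The map $\Phi:=\sum\theta_i\Phi_i$ is affine on its simplices. We show that it embeds $Z$ as the required mesh.

\paragraph{Injectivity.} The image point $(x,y,w)$ determines $\theta_i=\frac1m+\frac{y_i}{2m}$. It also determines $\xi_i=x_i/\theta_i$ whenever $\theta_i>0$. For $1\leq i<m$ put
\begin{equation*}
	\alpha_i:=\mu\theta_iu_i+\theta_{i+1}v_i,\qquad\beta_i:=\theta_iu_i+\mu\theta_{i+1}v_i,
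\end{equation*}
and put $\beta_0=\alpha_m:=0$. Terms with a vanishing factor $\theta_i$ are read as zero. The condition on $w$ says that, for some $\lambda\in\R$,
\begin{equation}\label{eq:chain}
	\beta_{l-1}-\alpha_l=\zeta_l+\lambda\quad(1\leq l\leq m),\qquad\text{where }\zeta_l:=2m\,w_l-\tfrac12\theta_l\chi(\xi_l).
\end{equation}

Take two preimages of the same point, and denote differences between them by $\Delta$. The numbers $\theta_i\Delta u_i$ and $\theta_{i+1}\Delta v_i$ do not have opposite signs. So $\Delta\alpha_i$ and $\Delta\beta_i$ are both positive, both negative or both zero.

If $\Delta\lambda>0$, then \eqref{eq:chain} gives successively $\Delta\alpha_1<0$, $\Delta\beta_1<0$, $\Delta\alpha_2<0$, and so on up to $\Delta\beta_{m-1}<0$. This contradicts the last equation. By symmetry $\Delta\lambda=0$. Then all $\Delta\alpha_i$ and $\Delta\beta_i$ vanish, and the two preimages coincide. Thus $\cT_h:=\Phi(Z)$ is a mesh.

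\paragraph{Covering.} Consider a point with all $\theta_i>0$, and ignore the bounds on $u_i,v_i$ for the moment. Along $\Gamma$, both $\alpha_i$ and $\beta_i$ increase strictly from $-\infty$ to $\infty$. So the first $m-1$ equations in \eqref{eq:chain} determine all $(u_i,v_i)$ from $\lambda$, and they make $\beta_{m-1}$ a continuous decreasing function of $\lambda$. Hence the last equation has a solution.

To bound this solution, let $U'$ be the largest of the $|u_i|,|v_i|$, and set
\begin{equation*}
	\delta_l:=\theta_{l+1}\beta_l-\theta_l\alpha_l=\theta_l\theta_{l+1}(u_l-v_l)+\mu(\theta_{l+1}^2v_l-\theta_l^2u_l).
\end{equation*}
Then $\sum|\delta_l|\leq h^2+2\mu U'$. Multiplying \eqref{eq:chain} by $\theta_l$ and summing over $l\leq i$ gives
\begin{equation*}
	\sum_{l<i}\delta_l-\theta_i\alpha_i=\sum_{l\leq i}\theta_l(\zeta_l+\lambda).
\end{equation*}
The case $i=m$ reads $\lambda=\sum\delta_l-\bar\zeta$, where $\bar\zeta:=\sum\theta_l\zeta_l$. Therefore
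\begin{equation}\label{eq:solution}
	\Big|\theta_i\theta_{i+1}v_i+\sum_{l\leq i}\theta_l(\zeta_l-\bar\zeta)\Big|\leq2h^2+5\mu U'.
\end{equation}

For a point of $D_d$ we have $\theta_i\geq\frac1{2m}$, $\|\xi_i\|\leq2m$ and $|\zeta_l|\leq4m$. Then \eqref{eq:solution} yields $U'\leq1+4m^2(8m+2+5\mu U')$. Since $20m^2\mu\leq\frac12$, it follows that $U'\leq U$. So $\cT_h$ covers $D_d$.

\paragraph{The error.} An edge with both ends in $Y_i$ has $|Q|=\|\Delta\xi_i\|^2\leq rh^2$. For an edge from $Y_i$ to $Y_l$ with $i<l$, the value of $Q$ is
\begin{equation*}
	\|\xi_i\|^2+\|\xi_l\|^2-2(e_i-e_l)\cdot(\omega^{(i)}-\omega^{(l)}).
\end{equation*}
At grid points the squares cancel against the terms with $\chi$. Up to an error of at most $8\mu U=h^2$, what remains is $2(u_i-v_i)$ if $l=i+1$, and zero otherwise. So $|Q|\leq(r+3)h^2\leq\eps$ on all edges, and \eqref{eq:interp} completes the proof. \qed

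\subsection{Proof of Theorem \ref{thm:graph} ii): The lower bound}

In view of \eqref{eq:interp} and (K), the assertion follows from the next lemma.

\begin{lemma}\label{lem:volume}
If $|Q|\leq\eps$ on all edge vectors of a mesh $\cT$, then $\cT$ covers volume at most $C\eps^{d/2}f_\kappa(\cT)$.
\end{lemma}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $Q$. By polarization, it is at most $C\eps$ in absolute value on any two edges of a simplex that issue from the same vertex.

In each $d$-simplex choose a $\kappa$-face $\tau=\conv\{v_0,\dots,v_\kappa\}$ whose projection to the $\kappa$ negative coordinates has maximal volume. By Cramer's rule, every point of the simplex has the form
\begin{equation*}
	\sum\mu_iv_i+y,\qquad\sum\mu_i=1,\quad|\mu_i|\leq1,\quad y\in\R^{d-\kappa}\times\{0\}.
\end{equation*}
Here $y$ is a bounded combination of the edges at $v_0$. Thus $\|y\|^2=Q(y)\leq C\eps$ and $|\langle y,v_i-v_0\rangle|\leq C\eps$.

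Let $K_\tau$ be the set of all points $\sum\mu_iv_i+y$ subject to these conditions. It is compact and convex, it depends only on $\tau$, and $|Q(z-z')|\leq C\eps$ for $z,z'\in K_\tau$.

For a $d$-simplex in $K_\tau$, the Gram determinant of its edges at one vertex, with respect to $\langle\cdot,\cdot\rangle$, is therefore at most $C\eps^d$ in absolute value. So its volume is at most $C\eps^{d/2}$. A convex body lies in a translate of $-d$ times its largest simplex, and hence $|K_\tau|\leq C\eps^{d/2}$. Summing over $\tau$ proves the lemma.
\end{proof}

\section{Approximation of smooth saddle hypersurfaces}\label{sec:smooth}

\subsection{Proof of Theorem \ref{thm:smooth} i): The upper bound}

We first identify the limiting shape of the meshes $\cT_h$. In the formula for $\Phi$ put $\mu=0$, $\chi=\|\cdot\|^2$ and $u_i=v_i$. This defines a polynomial map on the $d$-dimensional polytope of parameters $(\theta,\xi,v)$. Let $S$ be its image.

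As $h\to0$, the meshes $\cT_h$ lie in arbitrarily small neighborhoods of $S$. In particular $S\supset D_d$. Almost every point of $S$ is the image of an interior parameter. At such a point, \eqref{eq:solution} shows that the solution of \eqref{eq:chain} converges to that parameter, so it lies in the boxes $Y_i$ for small $h$. Hence the volume of the part of $S$ not covered by $\cT_h$ tends to zero.

By Vitali's covering theorem, finitely many disjoint homothetic copies of $S$ in $(0,1)^d$ have total volume at least $1-\eta/3$. Replace each by the corresponding copy of $\cT_h$. For every small $\eps'$ we obtain a mesh in $(0,1)^d$ that covers volume at least $1-\eta/2$, has error at most $\eps'$ for $Q$, and has at most $C(\eps')^{-a^+}$ vertices.

The Taylor forms $Q_z:=\frac12D^2f(z)$ can be written as $Q\circ A_z$, with $A_z$ and $A_z^{-1}$ uniformly bounded. Fill all but the fraction $\eta/2$ of $A_z[0,1]^d$ by cubes of a fixed small size. Put a copy of the above mesh into each, and apply $A_z^{-1}$. This gives a mesh in $(0,1)^d$ that covers volume at least $1-\eta$, has error at most $\eps'$ for $Q_z$, and has at most $C(\eps')^{-a^+}$ vertices, uniformly in $z$.

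Now divide $[0,1]^d$ into cubes of side $\lambda$. On the cube with center $z$, the function $f$ differs from $Q_z$ plus an affine function by at most $C\lambda^s$. Insert into this cube the mesh for $Q_z$ with $\eps'=\lambda^{s-2}$, scaled by $\lambda$. The union of these meshes has error at most $C\lambda^s$ for $f$, and it has at most $C\lambda^{-d-(s-2)a^+}$ vertices. It remains to take $\lambda$ to be a small multiple of $\eps^{1/s}$. \qed

\subsection{Proof of Theorem \ref{thm:smooth} ii): The lower bound}

Let $W(x):=\sum_{i=1}^d3^i\cos x_i$. On any line, $W$ is a trigonometric sum. It is not constant, because among the terms of highest frequency one amplitude exceeds the sum of the others. So $W$ does not agree with a polynomial on any segment. By periodicity and compactness there is $c_0>0$ such that, on every unit segment, $W$ has uniform distance at least $c_0$ from the polynomials of degree at most two.

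Choose $\lambda$ with $1/\lambda\in\mathbb N$ and $2\eps/c_0\leq\lambda^s\leq4\eps/c_0$, and set
\begin{equation*}
	f_\eps(x):=Q(x)+\lambda^sW(x/\lambda).
\end{equation*}
These functions are bounded in $C^s$ and converge to $Q$ in $C^2$. Let $\cT$ be a mesh as in the statement. By the choice of $\lambda$, all its edges are shorter than $\lambda$. Since $|f_\eps-Q|\leq C\eps$, its error for $Q$ is at most $C\eps$.

Divide $[0,1]^d$ into cubes of side $\lambda$. At least a third of them have at least a quarter of their volume covered. For such a cube, let $N$ be the number of vertices in the concentric open cube of side $3\lambda$. Lemma \ref{lem:volume}, applied to the simplices that meet the cube, gives $\lambda^d/4\leq C\eps^{d/2}N^{\kappa+1}$. Thus $N\geq c\lambda^{-(s-2)a^-}$.

Each vertex is counted at most $3^d$ times. Hence $\cT$ has at least $c\lambda^{-d-(s-2)a^-}$ vertices. \qed

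\appendix
\section{Estimates on the sphere}\label{sec:app}

\begin{lemma}\label{lem:sphere}
With the notation of Section \ref{sec:dual}, the following estimates hold for $0<t\leq1$. All integrals are taken with respect to $\sigma$.
\begin{enumerate}
\item[i)] $c(n)\,t\leq\sigma\{|Q|\leq t\}\leq Cnt$. Consequently $\int g\geq cn^{-1/2}$, $\|1/g\|_{L^{3/2}}\leq C\sqrt n$, and
\begin{equation*}
	\int_{|Q|\leq t}\frac1g\leq Cn\sqrt t,\qquad\int_{|Q|>t}\frac1{|Q|}\leq Cn\ln\frac et .
\end{equation*}
\item[ii)] $\sigma\{|\theta_i|\leq t\}\leq\sqrt n\,t$, and $\big\|\,1/\|\theta\|\,\big\|_{L^{3/2}}\leq C\sqrt n$.
\item[iii)] If $t\leq\frac14$, the integral of $1/\|\theta\|$ over $\{|Q|\leq2t,\ \|\theta\|\geq t^6\}$ is at most $Cnt\ln(1/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $(1+Q)/2$ has the beta distribution with parameters $p/2$ and $q/2$. Its density is positive on $(0,1)$. On $[\frac14,\frac34]$ the logarithmic derivative of the density is at most $2n$ in absolute value, so the density is at most $Cn$ there. This gives the first claim in i). The others follow from it by the layer cake formula.

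The density of a coordinate on $\Sp$ is at most $\sqrt n/2$. Moreover,
\begin{equation*}
	\sigma\{\|\theta\|\leq t\}\leq\sigma\{\theta_1^2+\theta_2^2\leq t^2\}=1-(1-t^2)^{\frac{n-2}2}\leq nt^2 .
\end{equation*}
This proves ii).

For iii), condition on $X_1,\dots,X_p$, which determine $Q$. If $|Q|\leq\frac12$, then $(X_{p+1},\dots,X_n)$ is uniform on a sphere of radius at least $\frac12$ in $\R^q$, where $q\geq2$. The event $\|\theta\|\leq\rho$ confines it to a ball of radius $\sqrt2\rho$, and so has conditional probability at most $C\rho$. Hence the conditional expectation of $\min\{1/\|\theta\|,t^{-6}\}$ is at most $C\ln(1/t)$. Now apply i).
\end{proof}

\end{document}
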